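\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\preccurlyeq}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
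\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subconvexity for symmetric square $L$-functions]
{A short proof of level aspect subconvexity\\ for symmetric square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitra recently bounded $L(\frac12,\Sym^2\pi)$ by
$q(\Sym^2\pi)^{\frac14-\frac1{168}+\eps}$ for a class of cuspidal representations
$\pi$ of $\GL_2(\A_\Q)$ of conductor $p^2$. We give a short proof of this theorem,
which also yields
\[
L\left(\tfrac12,\Sym^2\pi\right)\ll_{\eps,\pi_\infty}
q(\Sym^2\pi)^{\frac14-\frac1{96}+\eps}
\]
and removes the hypothesis on monodromy. Shimura's integral, together with the fact
that $\SL_2(\F_p)$ has no small non-trivial representation, bounds the central value
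by the variance of the Rankin--Selberg coefficients of $\pi$ in progressions modulo
$p$. Burgess's bound for Dirichlet $L$-functions then gives the saving.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a cuspidal representation $\Pi$ of $\GL_n(\A_\Q)$ with conductor $q(\Pi)$, the
functional equation gives the convexity bound
$L(\frac12,\Pi)\ll_{\eps,\Pi_\infty}q(\Pi)^{1/4+\eps}$. The subconvexity problem in
the level aspect asks for a smaller exponent. It was solved for $n=1$ by Burgess
\cite{Bur}, and for $n=2$ in general by Michel and Venkatesh \cite{MV}. For $n=3$,
twists of a fixed form by a varying character were treated by Blomer \cite{Blo} in
the self-dual case and by Munshi \cite{Mun} without self-duality.

Much less is known when the $\GL(3)$ form itself varies. Khan and Young \cite{KY}
proved a subconvex bound for $L(\frac12+it,\Sym^2\pi)$ when $t$ grows together with
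the spectral parameter of $\pi$. The first result in the level aspect is due to Mitra
\cite{Mit}, for $\pi$ of conductor $p^2$ with non-quadratic central character.
Mitra's proof combines the delta method, Vorono\"i and Poisson summation, stationary
phase and the quadratic large sieve. It ends with a correlation of eight
hypergeometric sums, which is estimated using Katz's computation of monodromy groups
and Deligne's theorem.

Here we prove the same theorem by a different argument. Of the tools just listed,
only Poisson summation remains, and it is applied only to Gaussians.

\subsection{Main results}

Let $p$ be a prime and let $\chi$ be a Dirichlet character modulo $p$ with
$\chi^2\neq1$, so that $p\geq5$. Let $\pi$ be a cuspidal automorphic representation of
$\GL_2(\A_\Q)$ of conductor $p^2$ whose central character is the lift of $\chi$. As in
\cite{Mit}, we consider two types of local component.
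\begin{enumerate}[(a)]
\item $\pi_p$ is induced from unitary characters $\mu_1,\mu_2$ of conductor $p$, and
each of $\mu_1$, $\mu_2$, $\mu_1\mu_2$, $\mu_1\mu_2^{-1}$ has order greater than $2$
on $\Z_p^\times$.
\item $\pi_p$ is supercuspidal (necessarily of depth zero), attached to a character
$\eta$ of $\F_{p^2}^\times$ for which $\eta^{p+1}$ and $\eta^{p-1}$ have order
greater than $2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that $\pi_p$ is of type \textup{(a)} or \textup{(b)} and that $\pi$ is
tempered at the finite places. Then $q(\Sym^2\pi)=p^3$ and
\[
L\left(\tfrac12,\Sym^2\pi\right)\ll_{\eps,\pi_\infty}
q(\Sym^2\pi)^{\frac14-\frac1{96}+\eps},
\]
with polynomial dependence on the spectral parameter of $\pi_\infty$.
\end{theorem}

This contains \cite[Theorem 1.1 and Corollary 1.2]{Mit}. There the saving is
$\frac1{168}$, and a hypergeometric sheaf attached to $\pi_p$ is in addition required
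to have infinite geometric monodromy group.

\begin{remark}
If Dirichlet $L$-functions modulo $p$ are $O(p^{\beta+\eps})$ on the critical line,
with polynomial dependence on the height, our argument gives
$L(\frac12,\Sym^2\pi)\ll p^{5/8+\beta/2+\eps}$. We use Burgess's $\beta=\frac3{16}$.
The value $\beta=\frac16$ of Petrow and Young \cite{PY} would turn $\frac1{96}$ into
$\frac1{72}$.
\end{remark}

\begin{remark}
Temperedness enters only through the average bound \eqref{eq:ram}. That bound is also
known unconditionally, by Li's estimates \cite{Li} for Rankin--Selberg $L$-functions
near $s=1$, so the hypothesis can be dropped at the cost of one more citation.
\end{remark}

\subsection{An overview of the proof}

We omit weights and factors $p^\eps$ in this sketch. We have to bound
$S(X)=\sum_{n\sim X}\lambda(n^2)$, where $\lambda(n)$ are the Hecke eigenvalues of
$\pi$. Convexity corresponds to $|S(X)|^2/X\ll p^{3/2}$.

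\subsubsection{Bessel's inequality}
Split the newform of $\pi$ and the Jacobi theta series into pieces $f_a$ and
$\theta_r$, according to the class of the summation variable modulo $p$. Then $S(X)$
is the constant term of $\Phi=\sum_r f_{r^2}\overline{\theta_r}$, a form of
half-integral weight and level $4p$. Since $\chi^2\ne1$, the norm of the constant
term is at most the norm of $\Phi$ (Section \ref{sec:setup}).

\subsubsection{High multiplicity}
The norm of $\Phi$ is controlled by the Gram matrix of the products
$f_a\overline{\theta_r}$, which has $\SL_2(\F_p)$ as a symmetry group. Its eigenvalues
therefore have multiplicity $\gg p$. After removing a main term, we gain $p^{1/2}$ in
passing from the Hilbert--Schmidt norm to the operator norm (Section \ref{sec:norm}).
The Hilbert--Schmidt norm can be computed by unfolding, and the outcome is
\[
\frac{|S(X)|^2}{X}\ll p+\Bigg(\sum_{a\in\F_p^\times}
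\bigg|\sum_{\substack{n\ll p^2\\ n\equiv a\ (p)}}\lambda_{\pi\times\bar\pi}(n)
-\text{main term}\bigg|^2\Bigg)^{1/2}.
\]

\subsubsection{The variance}
The trivial bound $p^3$ for this variance recovers convexity. Detecting the congruence
by characters turns the variance into
$p\sum_{\psi}|L(\frac12,\psi)L(\frac12,\Ad\pi\otimes\psi)|^2$. Burgess's bound for the
first factor and orthogonality for the second give $p^{1+3/8+3/2}=p^{3-1/8}$
(Section \ref{sec:variance}).

\begin{remark}
The closest earlier work in method is Nelson's. The idea of applying Cauchy--Schwarz
to integrals of Shimura's type \cite{Sh75}, and then expanding $|\theta|^2$ in
Eisenstein series, comes from \cite{Ne19,Ne21}; see also \cite{Ne20}, and
\cite{BR,MV} for triple products. In particular Lemma \ref{lem:poisson} is the
computation of \cite[\S3]{Ne21} with congruence conditions. Bounding an eigenvalue
through its multiplicity is the device of Sarnak and Xue \cite{SX}. For a fixed
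$\GL(3)$ form, mixed moments over $\psi$ like the one above occur in the reciprocity
formulae of \cite{GHLN,Kw}. What we add is the use of multiplicity on the Gram matrix.
It takes the place of amplification, and leaves no local character sum to estimate.
\end{remark}

\subsection{Notations and conventions}

Let $\frac14+\nu^2$ be the Laplace eigenvalue of $\pi_\infty$ and put $T=2+|\nu|$. By
Kim and Sarnak \cite[Appendix 2]{Kim} for the principal series,
\begin{equation}\label{eq:KS}
\re(i\nu)\in\left[-\tfrac7{64},\tfrac7{64}\right]\cup\tfrac12\Z .
\end{equation}
We write $Y\lc Z$ if $Y\ll_\eps T^Cp^\eps Z$ for every $\eps>0$, with $C$ absolute.
Congruences are modulo $p$ unless stated otherwise, $\bar d$ is the inverse of $d$
modulo $p$, and $G=\SL_2(\F_p)$. We put $e(z)=e^{2\pi iz}$. For $z=x+iy\in\HH$ and a
matrix $\gamma$ with bottom row $(c,d)$, we put $d\mu=y^{-2}dx\,dy$ and
$j_\gamma(z)=(cz+d)/|cz+d|$. For a matrix $M$, we denote by $M^*$ its adjoint, by
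$\|M\|$ its operator norm, and by $\|M\|_{\HS}=(\tr M^*M)^{1/2}$ its Hilbert--Schmidt
norm.

We realize $\pi_\infty$ and $\pi_p$ in their Kirillov models for the standard additive
character. These are spaces of functions on $\R^\times$ and $\Q_p^\times$, and the
$L^2$-norm for the multiplicative Haar measure $d^\times y$ is invariant \cite{JL}.

\section{Symmetric-square $L$-functions}\label{sec:L}

Write $L(s,\pi)=\sum\lambda(n)n^{-s}$. The Euler factor at $p$ is $1$, so
$\lambda(n)=0$ when $p\mid n$. By Gelbart and Jacquet \cite{GJ}, the adjoint lift
$\Ad\pi$ is automorphic on $\GL(3)$, and it is cuspidal unless $\pi$ is isomorphic to
a non-trivial quadratic twist of itself. We have $\Sym^2\pi=\Ad\pi\otimes\chi$.

Inertia at $p$ acts on the Langlands parameter of $\pi_p$ by two tame characters
$\phi_1,\phi_2$, which correspond to $\mu_1,\mu_2$ or to $\eta,\eta^p$ \cite{BuH}. It
therefore acts by $\phi_1/\phi_2,\,1,\,\phi_2/\phi_1$ on the adjoint, and by the
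non-trivial characters $\phi_1^2,\,\phi_1\phi_2,\,\phi_2^2$ on the symmetric square. A
quadratic self-twist of $\pi$ would be ramified at the prime $p$ and at no other, and
would force $(\phi_1/\phi_2)^2=1$. Hence $\Ad\pi$ is cuspidal.

It follows that $L(s,\Ad\pi\otimes\psi)$ is entire, of conductor at most $p^3$, for
every character $\psi$ modulo $p$. For all but three $\psi$, which we call
exceptional, the conductor is $p^3$ and the Euler factor at $p$ is $1$. The character
$\chi$ is not exceptional, so $q(\Sym^2\pi)=p^3$.

Let $L_\psi(s)=\sum\lambda_{\Ad}(n)\psi(n)n^{-s}$ be $L(s,\Ad\pi\otimes\psi)$ with its
Euler factor at $p$ removed. Comparing Euler products gives
\begin{align}
L(s,\Sym^2\pi)=L_\chi(s)&=L(2s,\chi^2)\sum_{n\geq1}\lambda(n^2)n^{-s},\label{eq:sym}\\
L(s,\psi)L_\psi(s)&=L(2s,\psi^2)\sum_{m\geq1}|\lambda(m)|^2\psi(m)m^{-s}.\label{eq:RS}
\end{align}
By temperedness and the divisor bound,
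\begin{equation}\label{eq:ram}
\sum_{n\geq1}\frac{|\lambda(n)|^2+|\lambda_{\Ad}(n)|^2}{n^{1+\eps}}\lc1 .
\end{equation}
Convexity then gives $L_\psi(1)\lc1$ and $L_\psi(\frac12+it)\lc p^{3/4}(1+|t|)$. For
non-exceptional $\psi$, the approximate functional equation
\cite[Theorem 5.3 and Proposition 5.4]{IK} gives
\begin{equation}\label{eq:afe}
|L_\psi(\tfrac12+it)|\leq2\,\bigg|\sum_{n\geq1}
\frac{\lambda_{\Ad}(n)\psi(n)}{n^{1/2+it}}\,\Omega\Big(\frac nN\Big)\bigg|,
\qquad N=p^{3/2}(T+|t|)^{3/2},
\end{equation}
where $\Omega$ depends only on $\pi_\infty$, $t$ and $\psi(-1)$, and
$y^j\Omega^{(j)}(y)\ll_j(1+y)^{-10}$.

\begin{lemma}[A mixed moment]\label{lem:moment}
For real $t$ we have
\[
\sum_{\psi\bmod p}|L(\tfrac12+it,\psi)L_\psi(\tfrac12+it)|^2\lc p^{15/8}(1+|t|)^4 .
\]
\end{lemma}

\begin{proof}
Orthogonality gives $\sum_\psi|\sum_{n\leq Y}a_n\psi(n)|^2\leq(p+Y)\sum|a_n|^2$. Apply
this to the dyadic pieces of \eqref{eq:afe}, for each parity of $\psi$, and use
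\eqref{eq:ram}. For the three exceptional characters use convexity. We obtain
$\sum_\psi|L_\psi(\frac12+it)|^2\lc p^{3/2}(1+|t|)^2$. It remains to insert Burgess's
bound $L(\frac12+it,\psi)\ll p^{3/16+\eps}(1+|t|)$ \cite[Theorem 12.9]{IK}, which
holds trivially for the principal character.
\end{proof}

In view of \eqref{eq:sym} and \eqref{eq:afe}, our task is to estimate the sums
\[
S_V(X)=\sum_{n\geq1}\lambda(n^2)V\Big(\frac nX\Big).
\]

\section{Setting up the problem}\label{sec:setup}

In Sections \ref{sec:setup}--\ref{sec:variance} we fix a vector $W$ of some weight
$k\in\Z$ in the Kirillov model of $\pi_\infty$, and we put
\begin{equation}\label{eq:V}
V(t)=t^{-1}W(t^2)e^{-2\pi t^2},\qquad
\mathcal N(W)^2=\int_{\R^\times}|W(y)|^2\big(|y|^{-1/2}+|y|\big)\,d^\times y .
\end{equation}
On each half-line $W$ is a multiple of a classical Whittaker function. It decays
exponentially at infinity and is $O(|y|^{1/3})$ at $0$ by \eqref{eq:KS}, so
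$\mathcal N(W)$ is finite. The implied constants in these three sections do not depend
on $k$ or $W$.

\subsection{A vector of cusp forms}

For an integer $m\neq0$, let $m'$ be the prime-to-$p$ part of $|m|$.

\begin{lemma}\label{lem:F}
There is a column vector $F=(f_a)$ of cusp forms of weight $k$ on $\Gamma(p)$, indexed
by $\F_p^\times\sqcup\mathcal J$ with $|\mathcal J|\leq2$, with the following
properties.
\begin{enumerate}[\upshape(i)]
\item $F(\gamma z)=j_\gamma(z)^k\tau(\gamma)F(z)$ for $\gamma\in\SL_2(\Z)$, where
$\tau$ is an irreducible unitary representation of $G$.
\item If $\gamma\equiv\diag(\bar d,d)$ and $a\in\F_p^\times$, then
$f_a(\gamma z)=\chi(d)j_\gamma(z)^kf_{a\bar d^2}(z)$.
\item We have
\[
f_a(z)=\sum_{m\ne0}\frac{\lambda_a(m)}{\sqrt{|m|}}\,
W\Big(\frac{my}p\Big)e\Big(\frac{mx}p\Big),
\]
where $\lambda_a(m)=\lambda(|m|)1_{m\equiv a}$ for $a\in\F_p^\times$, and
$|\lambda_a(m)|=|\lambda(m')|1_{p\mid m}$ for $a\in\mathcal J$.
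\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the representation of $\GL_2(\F_p)$ on the vectors of $\pi_p$ fixed by
$1+pM_2(\Z_p)$. In case (a) it is the principal series of dimension $p+1$ attached to
$\mu_1,\mu_2$. In case (b) it is the cuspidal representation of dimension $p-1$
attached to $\eta$ \cite{BuH}. Its restriction to $G$ is irreducible, because
$\mu_1\mu_2^{-1}$, respectively $\eta^{p-1}$, has order greater than $2$
\cite[\S5.2]{FH}.

We write down a basis, using the Kirillov functions of new vectors \cite{Sch}. The new
vector of $\pi_p$ is $1_{\Z_p^\times}$. Since $\pi_p$ has conductor $p^2$ and its
central character has conductor $p$, the translate $1_{p^{-1}\Z_p^\times}$ of this
vector by $\diag(p,1)$ lies in $\sigma$. So do its components under the upper unipotent
subgroup, namely
\[
\xi_a=1_{a/p+\Z_p}\qquad(a\in\F_p^\times).
\]
In case (a), the twist $\pi_p\otimes\mu_i^{-1}$ has conductor $p$ and new vector
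$|y|_p^{1/2}1_{\Z_p}(y)$. Thus $\sigma$ also contains the two functions
$p^{-1/2}\mu_i(y)|y|_p^{1/2}1_{\Z_p}(y)$, which we call $\xi_a$ with $a\in\mathcal J$.
In case (b), $\mathcal J$ is empty. If $1+p\Z_p$ is given volume $1$, the $\xi_a$ are
orthonormal. By counting dimensions they form a basis.

For $\xi\in\sigma$, take the form in $\pi$ with components $W$ at $\infty$, $\xi$ at
$p$, and the normalized spherical vectors elsewhere. Let $f_\xi(z)$ be its value at
$\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)\in\GL_2(\R)$. The Whittaker
expansion and the left invariance under $\gamma\in\SL_2(\Z)$ read
\[
f_\xi(z)=\sum_{m\neq0}\xi\Big(\frac mp\Big)\frac{\lambda(m')}{\sqrt{m'}}\,
W\Big(\frac{my}p\Big)e\Big(\frac{mx}p\Big),\qquad
f_\xi(\gamma z)=j_\gamma(z)^kf_{\sigma(\gamma)^{-1}\xi}(z).
\]
With $f_a=f_{\xi_a}$ and $\tau=\bar\sigma|_G$, this gives (i) and (iii). Finally
$\diag(d,\bar d)$ sends $\xi(y)$ to $\chi(d)\xi(d^2y)$, which gives (ii).
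\end{proof}

\subsection{Bessel's inequality}

For $r\in\F_p$ define
\[
\theta_r(z)=y^{1/4}\sum_{n\in\Z,\ n\equiv r}e\Big(\frac{n^2z}p\Big),
\qquad\text{and put}\qquad
\Phi=\sum_{r\in\F_p^\times}f_{r^2}\overline{\theta_r}.
\]

\begin{lemma}\label{lem:bessel}
The function $|\Phi|$ is invariant under $\Gamma_0(4p)$, and
\[
\int_0^\infty|S_V(X)|^2\frac{dX}{X^2}\leq\frac{\sqrt p}8
\int_{\Gamma_0(4p)\backslash\HH}|\Phi|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $J(\gamma,z)$ be the unitary automorphy factor of weight $k-\frac12$ on
$\Gamma_0(4p)$ that is trivial on the stabilizer $\Gamma_\infty$ of $\infty$ and is
given, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with
$c>0$, by
\[
J(\gamma,z)=\kappa(c,d)j_\gamma(z)^{k-1/2},\qquad
\kappa(c,d)=\chi(d)\,\epsilon_d\Big(\frac{pc}d\Big).
\]
Here $\epsilon_d$ is $1$ or $i$ according as $d$ is $1$ or $3$ modulo $4$. Thus $J$ is
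$\chi(d)(\frac pd)j_\gamma^k$ times the conjugate of the theta multiplier \cite{Sh73}.
Since $(\frac{pc}d)=(\frac{c/p}d)$ and $4\mid c/p$, the function $\kappa(c,\cdot)$ has
period $c$. For $(w,c)=1$ we have $\kappa(c,dw^2)=\chi(w)^2\kappa(c,d)$. As
$\chi^2\neq1$, it follows that
\begin{equation}\label{eq:vanish}
\sum_{d\bmod c,\ (d,c)=1}\kappa(c,d)=0 .
\end{equation}

We first show that $\Phi$ transforms by $J$. Put $f=\sum_{a\in\F_p^\times}f_a$ and
$\theta=\sum_r\theta_r$. The Fourier expansions give
\[
\Phi(z)=\frac1p\sum_{t\bmod p}(f\bar\theta)(z+t),
\]
so $\Phi$ has period $1$. Up to a constant, $\theta$ is the Jacobi theta function at
$z/p$. Its transformation law and Lemma \ref{lem:F}(ii) show that $f\bar\theta$
transforms by $J$ under those $\gamma\in\Gamma_0(4p)$ with $p\mid b$. Now let
$\gamma\in\Gamma_0(4p)$ be arbitrary with $c>0$. Given $t$, choose $t'\equiv d(b+td)$.
The matrix
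$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\gamma
\left(\begin{smallmatrix}1&-t'\\0&1\end{smallmatrix}\right)$
has upper right entry divisible by $p$ and bottom row $(c,d-ct')$. Hence
$(f\bar\theta)(\gamma z+t)=J(\gamma,z)(f\bar\theta)(z+t')$. As $t\mapsto t'$ permutes
$\F_p$, we get $\Phi(\gamma z)=J(\gamma,z)\Phi(z)$.

For $h\in C_c^\infty(0,\infty)$ consider the incomplete Eisenstein series
\[
P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(4p)}
\overline{J(\gamma,z)}\,h(\im\gamma z).
\]
If $\Psi$ transforms by $J$ and $\Psi_0(y)=\int_0^1\Psi(x+iy)\,dx$, then unfolding gives
$\langle\Psi,P\rangle=\langle\Psi_0,h\rangle$. The inner products are those of
$L^2(\Gamma_0(4p)\backslash\HH,d\mu)$ and $L^2(\R_{>0},y^{-2}dy)$. By
\eqref{eq:vanish},
\[
P_0(y)=h(y)+\sum_{\substack{c>0\\4p\mid c}}\ \sum_{\substack{d\bmod c\\(d,c)=1}}
\overline{\kappa(c,d)}\int_\R\Big(\frac z{|z|}\Big)^{1/2-k}
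h\Big(\frac y{|cz|^2}\Big)dx=h(y).
\]
Taking $\Psi=P$ gives $\|P\|=\|h\|$. Taking $\Psi=\Phi$ then gives
$|\langle\Phi_0,h\rangle|\leq\|\Phi\|\,\|h\|$ for every $h$, so $\|\Phi_0\|\leq\|\Phi\|$.
Finally,
\[
\Phi_0(y)=2y^{1/4}\sum_{n\geq1}\frac{\lambda(n^2)}nW\Big(\frac{n^2y}p\Big)
e^{-2\pi n^2y/p}.
\]
Thus $\Phi_0(p/X^2)=2p^{1/4}X^{-3/2}S_V(X)$, and
$\|\Phi_0\|^2=8p^{-1/2}\int_0^\infty|S_V(X)|^2X^{-2}dX$.
\end{proof}

\section{Reduction of the norm}\label{sec:norm}

\subsection{Products of theta functions}

For a row vector $u\in\F_p^2$ put
\[
E_u(z)=\sum_{\substack{(c,d)\in\Z^2\\(c,d)\equiv u}}
\exp\Big(-\frac{\pi|cz+d|^2}{py}\Big).
\]
These functions have moderate growth and satisfy
\begin{equation}\label{eq:E}
E_u(\gamma z)=E_{u\gamma}(z)\quad(\gamma\in\SL_2(\Z)),\qquad\sum_uE_u=pE_0 .
\end{equation}
The first identity is a change of variables. The second is the functional equation
$\Theta(1/p)=p\,\Theta(p)$ for the theta series
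$\Theta(t)=\sum_{c,d}e^{-\pi t|cz+d|^2/y}$ of a binary form of determinant $1$.

Define matrices $\rho(u)$, with rows and columns indexed by $r,s\in\F_p$, by
\[
\rho(c,d)_{r,s}=1_{s-r=c}\;e\Big(-\frac{d(r+s)}p\Big).
\]
Define $\tilde\theta_r$ in the same way as $\theta_r$, but with $n\in\frac12+\Z$ and
the congruence read in $\Z[\frac12]$. Including these series removes all conditions at
the prime $2$ from the next identity.

\begin{lemma}\label{lem:poisson}
The matrix $R(z)$ with entries
$R_{r,s}=\overline{\theta_r}\theta_s+\overline{\tilde\theta_r}\tilde\theta_s$ is equal to
$p^{-1/2}\sum_uE_u(z)\rho(u)$.
\end{lemma}

\begin{proof}
The entry $R_{r,s}$ is a sum over $n_1\equiv r$ and $n_2\equiv s$ in $\frac12\Z$ with
$n_2-n_1\in\Z$. In terms of the independent integers $c=n_2-n_1$ and $b=n_1+n_2$,
\[
R_{r,s}=y^{1/2}\sum_{c\equiv s-r}e^{-\pi c^2y/p}
\sum_{b\equiv r+s}e\Big(\frac{bcx}p\Big)e^{-\pi b^2y/p}.
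\]
By Poisson summation the inner sum is
$(py)^{-1/2}\sum_{d\in\Z}e(-d(r+s)/p)\,e^{-\pi(cx+d)^2/(py)}$.
\end{proof}

\subsection{High multiplicity}

From the definition of $\rho$ one checks that
\[
\rho(u)\rho(u')=e\Big(-\frac{\det(u,u')}p\Big)\rho(u+u'),\qquad
\tr\big(\rho(u)^*\rho(u')\big)=p\,1_{u=u'},\qquad\sum_u\rho(u)=pQ,
\]
where $Q$ is the permutation matrix of $r\mapsto-r$. So $\rho$ is the Schr\"odinger
representation of the Heisenberg group over $\F_p$. We use two classical facts about
$G$. First, there is a unitary representation $\omega$ of $G$ on $\C^p$, the Weil
representation, with $\omega(g)\rho(u)\omega(g)^{-1}=\rho(ug^{-1})$ \cite{Ger}. Second,
every non-trivial irreducible representation of $G$ has dimension at least $(p-1)/2$
\cite[\S5.2]{FH}.

Define the matrices
\[
A_u=\int_{\Gamma(p)\backslash\HH}E_u\,FF^*\,d\mu,\qquad A=A_{(0,1)},\qquad
M=\sum_uA_u\otimes\rho(u).
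\]

\begin{lemma}\label{lem:mult}
For every $\alpha\in\C$ we have $\|M\|\ll p\,(|\alpha|+\|A-\alpha I\|_{\HS})$.
\end{lemma}

\begin{proof}
Put $\Delta=\|A-\alpha I\|_{\HS}$. The substitution $z\mapsto\gamma z$, together with
\eqref{eq:E} and Lemma \ref{lem:F}(i), gives
\begin{equation}\label{eq:cov}
\tau(g)A_u\tau(g)^{-1}=A_{ug^{-1}}\qquad(g\in G).
\end{equation}
Hence every $A_u$ with $u\ne0$ is unitarily conjugate to $A$. Write
\[
M=A_0\otimes I+\alpha I\otimes(pQ-I)+B,\qquad
B=\sum_{u\ne0}(A_u-\alpha I)\otimes\rho(u).
\]
By \eqref{eq:E} we have $(p-1)A_0=\sum_{u\neq0}A_u$. So the first term has norm at most
$(p+1)\|A\|\leq(p+1)(|\alpha|+\Delta)$. The second term has norm at most
$(p+1)|\alpha|$.

By \eqref{eq:cov}, $B$ commutes with $\tau\otimes\omega$. This representation has no
non-zero invariant vector. Indeed, $\omega$ commutes with $\sum_u\rho(u)=pQ$, so it
splits into pieces of dimensions $(p\pm1)/2$, whereas $\tau$ is irreducible of
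dimension at least $p-1>(p+1)/2$. Every eigenspace of $B^*B$ therefore has dimension at
least $(p-1)/2$. Using the orthogonality of the $\rho(u)$, we conclude that
\[
\frac{p-1}2\,\|B\|^2\leq\|B\|_{\HS}^2=p(p^2-1)\Delta^2 .
\]
Thus $\|B\|\ll p\Delta$.
\end{proof}

\begin{proposition}\label{prop:key}
For every $\alpha\in\C$ we have
\[
\int_0^\infty|S_V(X)|^2\frac{dX}{X^2}\ll|\alpha|+\|A-\alpha I\|_{\HS}.
\]
\end{proposition}

\begin{proof}
In terms of the standard bases, let
$v=\sum_{r\in\F_p^\times}\mathbf e_{r^2}\otimes\mathbf e_r$, so that $\|v\|^2=p-1$. Then
\[
|\Phi|^2\leq|\Phi|^2+\Big|\sum_{r\in\F_p^\times}f_{r^2}\overline{\tilde\theta_r}\Big|^2
=v^*(FF^*\otimes R)v .
\]
By Lemma \ref{lem:poisson}, the right side is invariant under $\Gamma(p)$, and its
integral over $\Gamma(p)\backslash\HH$ is $p^{-1/2}v^*Mv$. Integrate the inequality over
$(\Gamma_0(4)\cap\Gamma(p))\backslash\HH$. This surface covers
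$\Gamma_0(4p)\backslash\HH$ with degree $p(p-1)/2$ and $\Gamma(p)\backslash\HH$ with
degree $6$. Hence
\[
\int_{\Gamma_0(4p)\backslash\HH}|\Phi|^2\,d\mu\leq12\,p^{-3/2}\|M\| .
\]
Now apply Lemmas \ref{lem:bessel} and \ref{lem:mult}.
\end{proof}

\section{Estimate of the variance}\label{sec:variance}

\begin{proposition}\label{prop:var}
There is an $\alpha$ for which
$|\alpha|+\|A-\alpha I\|_{\HS}\lc p^{23/16}\mathcal N(W)^2$.
\end{proposition}

\begin{proof}
We may assume that $\mathcal N(W)=1$. We compute $A$ by unfolding. For $\ell\geq1$ prime
to $p$, choose $\gamma_\ell\in\SL_2(\Z)$ with $\gamma_\ell\equiv\diag(\bar\ell,\ell)$. A
pair $(c,d)\equiv(0,1)$ with greatest common divisor $\ell$ is $\ell$ times the bottom row
of a matrix in $\gamma_\ell^{-1}\Gamma(p)$. This matrix is unique up to left
multiplication by $\left(\begin{smallmatrix}1&p\Z\\0&1\end{smallmatrix}\right)$. Therefore
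\[
A=\sum_{p\nmid\ell}\int_0^\infty\!\!\int_0^pe^{-\pi\ell^2/(py)}\,
(FF^*)(\gamma_\ell z)\,\frac{dx\,dy}{y^2}.
\]
By Lemma \ref{lem:F}(ii), the unitary matrix $\tau(\gamma_\ell)$ permutes the coordinates
in $\F_p^\times$ up to a scalar, so it acts unitarily on those in $\mathcal J$. Now insert
the expansions of Lemma \ref{lem:F}(iii) and integrate over $x$. We find that $A$ is the
direct sum of a diagonal matrix indexed by $\F_p^\times$ and a positive semidefinite block
$A'$ indexed by $\mathcal J$. If we put
\[
U(t)=\int_0^\infty|W(y\sgn t)|^2e^{-\pi|t|/y}\frac{dy}{y^2},
\]
then, with $\ell\geq1$ prime to $p$ and $m\ne0$,
\[
A_{a,a}=\sum_{\ell^2m\equiv a}|\lambda(|m|)|^2\,U\Big(\frac{\ell^2m}{p^2}\Big),\qquad
\tr A'=|\mathcal J|\sum_{\ell}\sum_{p\mid m}|\lambda(m')|^2\,U\Big(\frac{\ell^2m}{p^2}\Big).
\]
The inequality $e^{-x}\ll x^{-1-\eps}$ gives $U(t)\ll|t|^{-1-\eps}$. Together with
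\eqref{eq:ram}, this shows that $\|A'\|_{\HS}\leq\tr A'\lc p$.

Let $\psi$ be a character modulo $p$. Mellin inversion for the exponential and
\eqref{eq:RS} give
\[
\sum_{a\in\F_p^\times}\psi(a)A_{a,a}=\frac1{2\pi i}\int_{(2)}L(s,\psi)L_\psi(s)
\Big(\frac{p^2}\pi\Big)^s\Gamma(s)w_\psi(s)\,ds,
\]
where
\[
w_\psi(s)=\int_{\R^\times}\psi(\sgn y)|W(y)|^2|y|^{s-1}d^\times y .
\]
We have $|w_\psi(s)|\leq1$ for $\frac12\leq\re s\leq2$. Move the contour to
$\re s=\frac12$. A pole is crossed only for the principal character $\psi_0$, at $s=1$.
Its residue is $(p-1)\alpha$, where
\[
\alpha=\frac p\pi L_{\psi_0}(1)w_{\psi_0}(1)\lc p .
\]
So for every $\psi$ the shifted integral equals $\sum_a\psi(a)(A_{a,a}-\alpha)$. By
Parseval's identity on $\F_p^\times$, Cauchy--Schwarz and Lemma \ref{lem:moment},
\[
\sum_{a\in\F_p^\times}|A_{a,a}-\alpha|^2\ll p\int_\R|\Gamma(\tfrac12+it)|
\sum_\psi|L(\tfrac12+it,\psi)L_\psi(\tfrac12+it)|^2\,dt\lc p^{23/8}.
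\]
Since $\|A'-\alpha I\|_{\HS}\lc p$, the proposition follows.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $g_V(X)=X^{-1/2}S_V(X)$, and take norms in $L^2(\R_{>0},dX/X)$. Propositions
\ref{prop:key} and \ref{prop:var} show that
\begin{equation}\label{eq:L2}
\|g_V\|\lc p^{23/32}\mathcal N(W)
\end{equation}
whenever $V$ comes from a weight vector $W$ by \eqref{eq:V}.

Now let $V$ be any smooth function supported in $[\frac12,2]$. It comes by \eqref{eq:V}
from a smooth function $W$ supported in $[\frac14,4]$. Expand $W=\sum_kW_k$ in weight
vectors by Lemma A of the appendix, and let $V_k$ correspond to $W_k$. The expansion
converges uniformly, so $g_V=\sum_kg_{V_k}$ pointwise. Minkowski's inequality and
\eqref{eq:L2} give $\|g_V\|\lc p^{23/32}\|V\|_{C^8}$. The function $g_V$ vanishes near
$0$, and $Xg_V'(X)=g_{\tilde V}(X)$ with $\tilde V(t)=-\frac12V(t)-tV'(t)$. Hence, for
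every $X>0$,
\begin{equation}\label{eq:pointwise}
\frac{|S_V(X)|}{\sqrt X}\leq\big(2\|g_V\|\,\|g_{\tilde V}\|\big)^{1/2}
\lc p^{23/32}\|V\|_{C^9}.
\end{equation}

By \eqref{eq:sym} and \eqref{eq:afe} with $\psi=\chi$ and $t=0$,
\[
|L(\tfrac12,\Sym^2\pi)|\leq2\sum_{\ell\geq1}\frac1\ell\,
\bigg|\sum_{n\geq1}\frac{\lambda(n^2)}{\sqrt n}\,\Omega\Big(\frac{\ell^2n}N\Big)\bigg| .
\]
A smooth dyadic partition of unity writes the inner sum as a sum over $X=1,2,4,\dots$ of
terms $X^{-1/2}S_V(X)$, where $V$ is supported in $[\frac12,2]$ and
$\|V\|_{C^9}\ll(1+\ell^2X/N)^{-10}$. Apply \eqref{eq:pointwise} to each term. The sums
over $\ell$ and $X$ cost $O(\log^2N)$, and so
\[
L(\tfrac12,\Sym^2\pi)\lc p^{23/32}=(p^3)^{\frac14-\frac1{96}}.\qedhere
\]
\end{proof}

\section*{Appendix}

The following estimate is what makes the dependence on $\pi_\infty$ polynomial. This use
of the Kirillov model is standard (compare \cite[\S2]{BlH} and \cite[\S3.2]{MV}), and we
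include a proof for completeness.

\begin{lemmaA}
Let $W$ be a smooth function on $\R^\times$ supported in $[\frac14,4]$. Then
$W=\sum_kW_k$ uniformly on $\R^\times$, where $W_k$ is a vector of weight $k$ in the
Kirillov model of $\pi_\infty$, and $\sum_k\mathcal N(W_k)\ll T^8\|W\|_{C^8}$.
\end{lemmaA}

\begin{proof}
The smooth vectors of the Kirillov model include $C_c^\infty(\R^\times)$. With
$D=y\frac d{dy}$, the standard basis $\mathsf e,\mathsf h,\mathsf f$ of $\mathfrak{sl}_2$
acts by
\[
\mathsf e=2\pi iy,\qquad\mathsf h=2D,\qquad
\mathsf f=-(2\pi iy)^{-1}\big((D-\tfrac12)^2+\nu^2\big),
\]
where the last formula is the Casimir relation. Let $\mathcal S_j(W)$ be the sum of the
$L^2$-norms of the images of $W$ under all words of length at most $j$ in these operators.
The formulae give $\mathcal S_4(W)\ll T^8\|W\|_{C^8}$.

Let $W_k$ be the component of $W$ of weight $k$. Rotations act with uniformly bounded norm
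for $\mathcal S_2$, and their generator $\mathsf e-\mathsf f$ multiplies $W_k$ by $ik$.
Hence $\mathcal S_2(W_k)\ll(1+k^2)^{-1}\mathcal S_4(W)$. Since
$\sup|W_k|^2\leq2\|W_k\|\,\|DW_k\|$, the series converges uniformly. It remains to prove
that $\mathcal N(W_k)\ll\mathcal S_2(W_k)$.

By the formula for $\mathsf e$, every smooth vector $W'$ satisfies
$\||y|^\delta W'\|\ll\mathcal S_1(W')$ for $0\leq\delta\leq1$. This handles the weight $|y|$
in \eqref{eq:V}. For the weight $|y|^{-1/2}$, put $g=|y|^{-1/4}W_k$. It lies in
$L^2(d^\times y)$, as noted after \eqref{eq:V}, and
\[
(D-\tfrac14+i\nu)(D-\tfrac14-i\nu)g=-2\pi iy\,|y|^{-1/4}\,\mathsf fW_k .
\]
The right side has norm $O(\mathcal S_2(W_k))$. Take Fourier transforms in $\log|y|$ on each
half-line. By \eqref{eq:KS}, each factor on the left becomes a multiplier of modulus at least
$\frac9{64}$. Plancherel's theorem gives $\|g\|\ll\mathcal S_2(W_k)$.
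\end{proof}

\end{document}
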